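\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fin}{\mathrm{Fin}}
\newcommand{\Kat}{\mathrm{K}}

\begin{document}

\title{Short proofs of two characterizations for $\I$-ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Filip\'ow, Kowitz and Kwela proved under CH that, for a tall ideal $\I$ and a
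suitable ideal $\J$, some $\I$-ultrafilter fails to be a $\J$-ultrafilter exactly
when $\I$ is not Kat\v{e}tov below $\J$. They also showed that the
$\I$-ultrafilters of a Borel ideal $\I$ are precisely the P-points exactly when
$\I$ is Kat\v{e}tov below $\fin^2$ and lies in no $F_\sigma$ ideal.

We prove both theorems from the definitions, without auxiliary cardinal
invariants, submeasures, games or separation theorems. The first theorem turns
out not to need tallness. The second holds for all analytic ideals, and with
$\pp=\cc$ in place of CH.
\end{abstract}

\maketitle

\section{Introduction}

The terminology of this introduction is explained in Section~\ref{sec:prelim}.

The Kat\v{e}tov order gives an obvious obstruction to separating two of
Baumgartner's classes of ultrafilters \cite{Bau}: when $\I\leq_\Kat\J$, all
$\I$-ultrafilters are $\J$-ultrafilters. Continuing work of Fla\v{s}kov\'a
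\cite{Fla}, Filip\'ow, Kowitz and Kwela showed that under CH there is no other
obstruction, provided that $\I$ is tall and $\J$ is a $\leq_\Kat$-homogeneous
$P^+(\J)$-ideal \cite[Theorem~4.3]{FKK}. They went on to determine the Borel
ideals whose ultrafilters are exactly the P-points. These are the ideals which
are Kat\v{e}tov below $\fin^2$ and cannot be extended to an $F_\sigma$ ideal
\cite[Theorem~7.4]{FKK}. We reprove these two results as
Theorems~\ref{thm:katetov} and~\ref{thm:main}. See \cite{BF,CGH} for background.

The proofs in \cite{FKK} pass through a new cardinal invariant, a new order on
ideals and preservation lemmas for $P^+$-ideals. The deepest step of the P-point
characterization is quoted from \cite{Meza,HMTU}: a Borel ideal inside a
$P^+$-ideal lies inside an $F_\sigma$ ideal. The shortest earlier route that we
know around this step is due to Hru\v{s}\'ak and Verner \cite{HV}. They show that
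an analytic ideal disjoint from a P-point extends to an $F_\sigma$ ideal. To do
so, they obtain a Cantor set from the separation theorem of Kechris, Louveau and
Woodin \cite{KLW}, and pick from it two members of the ideal which almost cover a
member of the P-point.

Our proof differs from these in three places.
\begin{itemize}
\item Neither the separation theorem nor the Cantor set is needed. We read the
two members of the ideal directly off a continuous parametrization
(Lemma~\ref{lem:separation}). The idea of covering by two sets comes from
\cite{HV}, and the discarding of small pieces is the usual opening of
Hurewicz-type arguments.
\item For $\fin^2$ we run the recursion in a countable power of
$\cP(\omega)/\fin$, where lower bounds are taken coordinatewise. A recursion
in the quotient by $\fin^2$, as in \cite{FKK}, needs CH because that quotient has
pseudointersection number $\omega_1$ \cite{SZ}. Ours needs only $\pp=\cc$. It is
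suggested by sums of ultrafilters, which are compared with generic ultrafilters
for this quotient in \cite{BDR}.
\item For $F_\sigma$ ideals, the standard device of applying the definition of
$\pp$ to families of finite sets replaces the theorems of Mazur and Bell used in
\cite{FKK}.
\end{itemize}
The remaining ingredient is classical, and we claim no novelty for it. It is
Rudin's recursion \cite{Rud}, together with the observation that non-reducibility
in the Kat\v{e}tov order is a density statement (cf.\ \cite{HV}). Once this is
said, the CH case of Theorem~\ref{thm:katetov} takes a few lines. We use no
result of \cite{FKK}, and we do not treat the parts of that paper which concern
$\operatorname{cov}(\mathcal M)$ or the new invariants themselves.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:dense} contains the
only transfinite construction of the paper, and Section~\ref{sec:katetov} derives
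the first theorem from it. Sections~\ref{sec:ppoints} and~\ref{sec:nonppoints}
give the two halves of the P-point characterization. In Section~\ref{sec:by} we
recover two known theorems as by-products.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ideals}

Ideals are proper, live on countably infinite sets (identified with $\omega$ when
convenient) and contain all finite sets. Ultrafilters are free. We write $\J^+$
for the family of \emph{positive} sets, i.e.\ those not in $\J$, and $\J^*$,
$\cU^*$ for the dual filter and the dual ideal. For $A\in\J^+$ we put
$\J\restriction A=\J\cap\cP(A)$. The relation $A\subseteq^\J B$ means
$A\setminus B\in\J$, and $A\subseteq^*B$ means that $A\setminus B$ is finite. A
\emph{pseudointersection} of a family is a $\subseteq^*$-lower bound for it.

We call $\J$ a \emph{$P^+(\J)$-ideal} (a \emph{$P^+$-ideal}, resp.) if each
sequence $A_0\supseteq A_1\supseteq\dots$ of positive sets has a positive lower
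bound with respect to $\subseteq^\J$ ($\subseteq^*$, resp.). The ideal $\fin^2$
consists of those $A\subseteq\omega\times\omega$ for which only finitely many
columns $A_{(n)}=\{k:(n,k)\in A\}$ are infinite.

The space $\cP(\omega)$ carries the Cantor topology. An ideal is \emph{analytic}
if it is a continuous image of $\omega^\omega$. Every Borel ideal is analytic.

The cardinal $\pp$ is the least size of a family of subsets of a countable set
which has infinite finite intersections but no infinite pseudointersection. It
satisfies $\omega_1\leq\pp\leq\cc$, so CH implies $\pp=\cc$.

\subsection{Kat\v{e}tov order and $\I$-ultrafilters}

Throughout, $\cF$ and $\cG$ stand for one of three classes: all functions,
finite-to-one functions, or one-to-one functions. For ideals $\I$ on $X$ and $\J$
on $Y$, we write $\I\leq_\cF\J$ if some $f\colon Y\to X$ in $\cF$ satisfies
$f^{-1}[B]\in\J$ for all $B\in\I$. Equivalently, $f$ maps positive sets to
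positive sets. Each of the three relations is transitive and extends inclusion.
The first is the \emph{Kat\v{e}tov order} $\leq_\Kat$. An ideal $\J$ is
\emph{$\leq_\cF$-homogeneous} if $\J\restriction A\leq_\cF\J$ for all $A\in\J^+$.

An ultrafilter $\cU$ with $\I\not\leq_\cF\cU^*$ is called an
\emph{$\I$-ultrafilter}, a \emph{weak $\I$-ultrafilter} or an \emph{$\I$-point},
according to the class $\cF$. It is a \emph{P-point} if each of its countable
subfamilies has a pseudointersection in $\cU$. The following facts are well
known.

\begin{proposition}\label{prop:basic}\
\begin{enumerate}
\item $\fin^2$ is $\leq_\cF$-homogeneous.
\item If some P-point is not an $\I$-ultrafilter, then some P-point is disjoint
from $\I$.
\item An ultrafilter $\cU$ fails to be a P-point if and only if
$\fin^2\leq_\cF\cU^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Given $A\notin\fin^2$, map the $n$th column of $\omega\times\omega$
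injectively into the $n$th infinite column of $A$.

(2) Let $\cU$ be a P-point and let $f$ witness $\I\leq_\Kat\cU^*$. The
ultrafilter $\{B:f^{-1}[B]\in\cU\}$ is disjoint from $\I$. It is a P-point
because $A\subseteq^*f^{-1}[B]$ implies $f[A]\subseteq^*B$.

(3) Every pseudointersection of the sets
$(\omega\setminus n)\times\omega\in(\fin^2)^*$ belongs to $\fin^2$. So no P-point
is disjoint from $\fin^2$, and (2) gives the ``if'' part. Conversely, let
$\omega=A_0\supseteq A_1\supseteq\dots$ be members of $\cU$ with empty
intersection and with no pseudointersection in $\cU$. Define an injection by
$f(k)=(n,k)$ for $k\in A_n\setminus A_{n+1}$. If $B_{(n)}$ is finite for all
$n\geq m$, then $f^{-1}[B]\cap A_m$ is a pseudointersection of the sets $A_n$,
so $f^{-1}[B]\notin\cU$.
\end{proof}

\subsection{Absoluteness}

For statements about forcing extensions, and only for these, we use two textbook
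facts \cite{Jech}. First, CH can be forced without adding reals. Second, a
$\Sigma^1_2$ or $\Pi^1_2$ statement with real parameters has the same truth value
in the universe and in all its forcing extensions (Shoenfield's theorem). In an
extension, Borel and analytic ideals are reinterpreted from their codes. They
remain ideals, since being an ideal is a $\Pi^1_2$ property of the code.

\section{Ultrafilters meeting dense sets}\label{sec:dense}

A family $D\subseteq\J^+$ is \emph{dense} if every positive set has a subset in
$D$.

\begin{lemma}\label{lem:Fsigma}
Let $\J$ be an $F_\sigma$ ideal. Every nonempty family $\cA$ of fewer than $\pp$
sets with positive finite intersections has a positive pseudointersection. In
particular, $\J$ is a $P^+$-ideal.
\end{lemma}

\begin{proof}
We may assume that $\cA$ is closed under finite intersections. Write
$\J=\bigcup_nK_n$, where $K_0\subseteq K_1\subseteq\dots$ are compact and closed
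under subsets. (Closing a compact family under subsets preserves compactness.)
For $A\in\cA$ and $n\in\omega$, the set
\[
S_{A,n}=\{s\in[A]^{<\omega}:s\notin K_n\}
\]
is infinite, since it contains all sufficiently long initial segments of $A$.
These sets form a downward directed family of size less than $\pp$, so they have
an infinite pseudointersection $S\subseteq[\omega]^{<\omega}$. Then
$\bigcup S\subseteq^*A$ for each $A\in\cA$, and $\bigcup S$ belongs to no $K_n$.
\end{proof}

\begin{theorem}\label{thm:dense}
Assume one of the following:
\begin{enumerate}
\item[(i)] CH holds and $\J$ is a $P^+(\J)$-ideal;
\item[(ii)] $\pp=\cc$ and $\J$ is an $F_\sigma$ ideal;
\item[(iii)] $\pp=\cc$ and $\J=\fin^2$.
\end{enumerate}
Then for any dense families $D_\alpha\subseteq\J^+$, $\alpha<\cc$, there is an
ultrafilter $\cU\subseteq\J^+$ meeting all of them.
\end{theorem}

\begin{proof}
It suffices to find sets $A_\alpha$, $\alpha<\cc$, with positive finite
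intersections, such that $A_\alpha$ is contained in a member of $D_\alpha$. Any
ultrafilter containing $\J^*$ and all the $A_\alpha$ then works.

In cases (i) and (ii), choose recursively a $\subseteq^\J$-decreasing sequence
with $A_\alpha\in D_\alpha$. At stage $\alpha$ the earlier sets have positive
finite intersections. Hence they have a positive $\subseteq^\J$-lower bound, by
countability of $\alpha$ in case (i) and by Lemma~\ref{lem:Fsigma} in case (ii).
Let $A_\alpha\in D_\alpha$ be a subset of this bound.

In case (iii), consider sequences $p=(X,Y_0,Y_1,\dots)$ of infinite subsets of
$\omega$, ordered coordinatewise by $\subseteq^*$, and put
\[
A(p)=\{(n,k):n\in X,\ k\in Y_n\}\notin\fin^2.
\]
Choose a decreasing sequence $(p_\alpha)_{\alpha<\cc}$ as follows. At stage
$\alpha$, use $\pp=\cc$ in each coordinate to get a lower bound
$p=(X,Y_0,Y_1,\dots)$ of the earlier terms. Take $B\in D_\alpha$ with
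$B\subseteq A(p)$. To obtain $p_\alpha$, replace $X$ by
$X'=\{n:B_{(n)}\text{ is infinite}\}$, replace $Y_n$ by $B_{(n)}$ for $n\in X'$,
and keep all other $Y_n$. Then $p_\alpha\leq p$ and
$A_\alpha:=A(p_\alpha)\subseteq B$. Any finitely many $p_\alpha$ have infinite
intersection in every coordinate, so the corresponding sets $A_\alpha$ have
positive intersection.
\end{proof}

\section{The Kat\v{e}tov order and existence of ultrafilters}\label{sec:katetov}

The order $\preceq$ of \cite{FKK} plays no role in our construction, but it
occurs in the statement of their theorem. The relation
$\I\preceq^\cc_{\cF,\cG}\J$ means that every ideal $\J'$ with $\J\leq_\cG\J'$ can
be enlarged, by adding fewer than $\cc$ generators, to an ideal $\J''$ with
$\I\leq_\cF\J''$.

\begin{theorem}\label{thm:katetov}
Let $\cG\subseteq\cF$, let $\I$ be any ideal and let $\J$ be a
$\leq_\cF$-homogeneous ideal. Consider the following conditions.
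\begin{enumerate}
\item[(a)] $\I\not\leq_\cF\J$.
\item[(b)] Some ultrafilter $\cU$ satisfies $\I\not\leq_\cF\cU^*$ and
$\J\subseteq\cU^*$.
\item[(c)] Some ultrafilter $\cU$ satisfies $\I\not\leq_\cF\cU^*$ and
$\J\leq_\cG\cU^*$.
\item[(d)] $\I\not\preceq^\cc_{\cF,\cG}\J$.
\end{enumerate}
Then:
\begin{enumerate}
\item Under CH, they are equivalent if $\J$ is a $P^+(\J)$-ideal.
\item Under $\pp=\cc$, they are equivalent if $\J$ is $F_\sigma$ or $\J=\fin^2$.
\item If $\I$ and $\J$ are Borel and $\J$ is a $P^+(\J)$-ideal, then \textup{(a)}
holds if and only if \textup{(c)} holds in some forcing extension, if and only if
\textup{(c)} holds in every forcing extension satisfying CH.
\end{enumerate}
\end{theorem}

\begin{proof}
Three implications hold in ZFC. The implication (b)$\implies$(c) is trivial. For
(c)$\implies$(d), take $\J'=\cU^*$, which has no proper enlargement. If $\J'$
witnesses (d), then $\J\leq_\cF\J'$ and $\I\not\leq_\cF\J'$, which gives (a).

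Now assume (a). We claim that
\begin{equation}\label{eq:dense}
D_f=\{B\in\J^+:f[B]\in\I\}\ \text{ is dense for every }f\in\cF.
\end{equation}
Given $A\in\J^+$, let $h\colon\omega\to A$ witness $\J\restriction A\leq_\cF\J$.
By (a), there is $C\in\J^+$ with $(f\circ h)[C]\in\I$. Then $h[C]\subseteq A$ and
$h[C]\in D_f$, as claimed. Theorem~\ref{thm:dense}, applied to the families
$D_f$, yields (b). This proves (1) and (2).

For (3), note that (a), statement \eqref{eq:dense} and the $P^+(\J)$ property are
all $\Pi^1_2$. If (c) holds in some extension, then (a) holds there, and hence in
the ground model. If (a) holds, then \eqref{eq:dense} and the $P^+(\J)$ property
hold in all extensions. So Theorem~\ref{thm:dense} gives (c) in every extension
satisfying CH, and such extensions exist.
\end{proof}

\begin{remark}
The six choices of the pair $\cG\subseteq\cF$ cover all items of
\cite[Theorem~4.3]{FKK}. The word ``consistent'' in its items (5) and (6) is read
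as ``true in some forcing extension'', in keeping with the absoluteness argument
given there.
\end{remark}

\section{P-points and $F_\sigma$ extensions}\label{sec:ppoints}

The statement of the next lemma is due to Hru\v{s}\'ak and Verner \cite{HV}.

\begin{lemma}\label{lem:separation}
An analytic ideal $\J$ disjoint from a P-point $\cU$ is contained in an
$F_\sigma$ ideal.
\end{lemma}

\begin{proof}
Fix a continuous surjection $g\colon\omega^\omega\to\J$. For
$s\in\omega^{<\omega}$ let $\J_s=\{g(z):z\supseteq s\}$ and $a_s=\bigcap\J_s$.
Call $s$ \emph{heavy} if no $F_\sigma$ subset of $\cU^*$ covers $\J_s$.

If the empty sequence is not heavy, take an $F_\sigma$ set $F$ with
$\J\subseteq F\subseteq\cU^*$. The ideal generated by $F$ is proper, as it lies
in $\cU^*$. It is $F_\sigma$, being a countable union of continuous images of the
$\sigma$-compact spaces $F^n\times\cP(\omega)$. So suppose, for a contradiction,
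that the empty sequence is heavy.

For each heavy $s$, consider the closed set
\[
C_s=\{Y\subseteq\omega:\text{each finite subset of $Y$ lies in $a_t$ for some
heavy $t\supsetneq s$}\}.
\]
If $z\supseteq s$ and all initial segments of $z$ are heavy, then $g(z)\in C_s$
by continuity of $g$. Thus $\J_s$ is covered by $C_s$ and the countably many sets
$\J_t$ with $t$ not heavy. Since $s$ is heavy, $C_s\not\subseteq\cU^*$, so we can
pick $X_s\in C_s\cap\cU$. As $\cU$ is a P-point, there are $X\in\cU$ and numbers
$m_s$ such that $X\setminus m_s\subseteq X_s$ for every heavy $s$.

Put $s_0=s_1=\emptyset$ and $n_0=m_\emptyset$. Given heavy $s_k,s_{k+1}$ and
$n_k\geq m_{s_k}$, choose $n_{k+1}>n_k$ with $n_{k+1}\geq m_{s_{k+1}}$. The set
$X\cap[n_k,n_{k+1})$ is a finite subset of $X_{s_k}\in C_{s_k}$, so there is a
heavy $s_{k+2}\supsetneq s_k$ with
\[
X\cap[n_k,n_{k+1})\subseteq a_{s_{k+2}}.
\]
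For $z=\bigcup_ks_{2k}$ and $z'=\bigcup_ks_{2k+1}$ we get
$X\setminus n_0\subseteq g(z)\cup g(z')\in\J$. This contradicts $X\in\cU$.
\end{proof}

\begin{theorem}\label{thm:ppoints}
Let $\J$ be an ideal.
\begin{enumerate}
\item If $\J$ is analytic and some P-point is not a $\J$-ultrafilter, then $\J$
extends to an $F_\sigma$ ideal.
\item If $\pp=\cc$ and $\J$ extends to an $F_\sigma$ ideal, or if CH holds and
$\J$ extends to a $P^+$-ideal, then some P-point is disjoint from $\J$. Such a
P-point is not a $\J$-point, let alone a $\J$-ultrafilter.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Combine Proposition~\ref{prop:basic}(2) with Lemma~\ref{lem:separation}.

(2) Let $\cK\supseteq\J$ be the given extension. In both cases it is a
$P^+$-ideal. For every sequence $(Y_n)$ of subsets of $\omega$, the family
\[
\{B\in\cK^+:B\cap Y_n=\emptyset\text{ for some $n$, or }B\subseteq^*Y_n
\text{ for all $n$}\}
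\]
is dense. Indeed, given $A\in\cK^+$, either some $A\setminus Y_n$ is positive, or
all the sets $A\cap Y_0\cap\dots\cap Y_n$ are positive and hence have a positive
pseudointersection inside $A$. Theorem~\ref{thm:dense} gives an ultrafilter
$\cU\subseteq\cK^+$ meeting all these families. When every $Y_n$ is in $\cU$,
only the second alternative is possible for $B\in\cU$. So $\cU$ is a P-point.
\end{proof}

\section{Ideals whose ultrafilters are the P-points}\label{sec:nonppoints}

The next result is proved under CH in \cite[Theorem~7.3]{FKK}.

\begin{theorem}\label{thm:nonppoints}
Assume $\pp=\cc$ and let $\I$ be any ideal. Then $\I\not\leq_\cF\fin^2$ if and
only if some ultrafilter $\cU$ with $\I\not\leq_\cF\cU^*$ is not a P-point. The
``if'' part holds in ZFC.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:basic}(1) and (3), this is the equivalence of (a) and
(c) in Theorem~\ref{thm:katetov} for $\J=\fin^2$ and $\cG=\cF$.
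\end{proof}

\begin{theorem}\label{thm:main}
For an analytic (in particular, for a Borel) ideal $\I$, consider the following
conditions.
\begin{enumerate}
\item[(a)] The $\I$-ultrafilters are exactly the P-points.
\item[(b)] $\I\leq_\Kat\fin^2$, and $\I$ extends to no $F_\sigma$ ideal.
\item[(c)] Condition \textup{(a)} holds in every forcing extension.
\end{enumerate}
In ZFC, \textup{(b)} and \textup{(c)} are equivalent and imply \textup{(a)}.
Under $\pp=\cc$, all three conditions are equivalent.
\end{theorem}

\begin{proof}
Assume (b). Every $\I$-ultrafilter is a P-point by the ZFC part of
Theorem~\ref{thm:nonppoints}, and every P-point is an $\I$-ultrafilter by
Theorem~\ref{thm:ppoints}(1). So (a) holds.

Assume that $\pp=\cc$ and (b) fails. If $\I\not\leq_\Kat\fin^2$, then
Theorem~\ref{thm:nonppoints} gives an $\I$-ultrafilter which is not a P-point.
If $\I$ extends to an $F_\sigma$ ideal, then Theorem~\ref{thm:ppoints}(2) gives a
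P-point which is not an $\I$-ultrafilter. So (a) fails.

Finally, let $\I$ be the range of a continuous map $g$ on $\omega^\omega$. The
statements ``there is $f$ with $f^{-1}[g(z)]\in\fin^2$ for all $z$'' and ``there
is a sequence of compact sets whose union is an ideal containing $g(z)$ for all
$z$'' are $\Sigma^1_2$. Hence (b) is absolute. The first paragraph now gives
(b)$\implies$(c). The second, applied in an extension satisfying CH, gives
(c)$\implies$(b).
\end{proof}

\begin{remark}
No set-theoretic hypothesis is displayed in \cite[Theorem~7.4]{FKK}, but the
theorem is deduced from two results which assume CH. Theorem~\ref{thm:main}
covers both the reading under CH and the reading in terms of forcing extensions.
Some hypothesis is needed for (a)$\implies$(b). Indeed, by a theorem of Shelah
there may be no P-points (see \cite{CGV} for a short proof). In that case the
ideal $\fin$ of finite sets satisfies (a), both classes being empty, but not (b).
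\end{remark}

\section{By-products}\label{sec:by}

It is noted in \cite[Section~7]{FKK} that the following theorem of
Fla\v{s}kov\'a was proved by a method different from those captured there. Recall
that $\I$ is \emph{tall} if each infinite set has an infinite subset in $\I$, and
is a \emph{P-ideal} if each countable subfamily of $\I$ has a
$\subseteq^*$-upper bound in $\I$.

\begin{corollary}[{\cite[Theorem~3.2]{Fla}}]
Under $\pp=\cc$, every tall P-ideal $\I$ admits an $\I$-ultrafilter which is not
a P-point.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:nonppoints}, it is enough to show $\I\not\leq_\Kat\fin^2$.
Let $f\colon\omega\times\omega\to\omega$. By tallness, each column has an
infinite subset $Z_n$ on which $f$ is constant or one-to-one and for which
$f[Z_n]\in\I$. If $f\restriction Z_n$ is one-to-one for infinitely many $n$, take
$B\in\I$ almost containing every $f[Z_n]$. Otherwise, tallness or the pigeonhole
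principle gives $B\in\I$ containing the constant value of $f\restriction Z_n$ for
infinitely many $n$. In both cases $f^{-1}[B]\notin\fin^2$.
\end{proof}

We also recover the theorem on which the original proof relied.

\begin{corollary}[cf.\ \cite{Meza,HMTU}]
An analytic ideal contained in a $P^+$-ideal is contained in an $F_\sigma$ ideal.
\end{corollary}

\begin{proof}
Force CH without adding reals. The given $P^+$-ideal remains a $P^+$-ideal, and
no new $F_\sigma$ sets appear. Apply Theorem~\ref{thm:ppoints}(2) and
Lemma~\ref{lem:separation} in the extension.
\end{proof}

\end{document}
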